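\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,xspace}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\DeclareMathOperator{\dist}{dist}
\newcommand{\ISR}{\textsc{Incremental Stable Roommates}\xspace}
\newcommand{\SR}{\textsc{Stable Roommates}\xspace}
\newcommand{\SM}{\textsc{Stable Marriage}\xspace}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}\end{center}}

\title{Adapting Stable Matchings via Vertex Cover}
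\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preferences change, one would like to restore stability while keeping
most of the existing matching. Bredereck, Chen, Knop, Luo, and Niedermeier
formalized this task as \ISR. They proved that, for $2n$~agents without ties,
one can decide in $O(2^k n^4)$ time whether the new preferences admit a stable
matching within distance~$k$ of the old one. Their proof works in the rotation
poset. We give a short proof without rotations. Taking medians of stable
matchings shows that a set of old pairs can be kept as soon as every two of
them can be kept. The problem is therefore an instance of \VC on the old
pairs, with budget at most~$k/2$. The only result used without proof is that
a stable matching, if there is one, can be found in quadratic time. The
running time improves to $O(n^4+2^{k/2}n^2)$.
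\end{abstract}

\section{Introduction}

Consider a rowing club whose $2n$~members train in two-seat boats. Last
season's crews were stable: no two members would both rather have rowed with
each other. Over the winter some members have revised their opinions, and the
coach needs a stable assignment again. Since a new crew takes weeks to find its
rhythm, she wants to keep as many old crews as she can. Bredereck et
al.~\cite{BCKLN} captured situations of this kind in the following problem,
where $\dist(M_1,M_2)=|M_1\Delta M_2|$ counts the pairs that lie in exactly one
of the two matchings.

\decprob{Incremental Stable Roommates}
{An old profile~$\cP_1$ and a new profile~$\cP_2$ on the same $2n$~agents, a
matching~$M_1$ that is stable for~$\cP_1$, and an integer~$k\ge 0$.}
{Is some matching~$M_2$ with $\dist(M_1,M_2)\le k$ stable for~$\cP_2$?}

The problem is \textsf{NP}-hard even without ties. The main theorem
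of~\cite{BCKLN} says that without ties it can be solved in $O(2^kn^4)$ time,
and so is fixed-parameter tractable with respect to~$k$. We give a simpler
proof of this theorem. In the coach's terms, the reason it holds is this:
whenever a set of old crews cannot all be kept, one or two of them are already
to blame.

\subsection{Related work}

Bredereck et al.~\cite{BCKLN} start from Gusfield's
correspondence~\cite{Gus88} between stable matchings and the complete closed
subsets of the rotation poset. They attach two weights to each rotation, relate
the weights of dual rotations, and express the distance to~$M_1$ in these
weights. This leads to an auxiliary problem, \textsc{Weighted Conflict-Free
Closed Subset}, which they solve by reduction rules and branching. We know of
no other proof of their theorem. Boehmer, Heeger, and Niedermeier~\cite{BHN22}
quote it and study other parameters, such as the swap distance between the
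profiles. Boehmer and Heeger~\cite{BH23} adapt a stable matching to forced and
forbidden pairs under fixed preferences, and Cheng and Rosenbaum~\cite{CR26}
find optimal stable matchings in instances that are structurally close to
bipartite. Both of these algorithms also rest on the rotation poset.

The ingredients of our proof are classical, and we reprove them only to keep
it self-contained. The comparison of two stable matchings
(Lemma~\ref{lem:two}) and the median of three (Lemma~\ref{lem:median}) appear
in the book of Gusfield and Irving~\cite[Chapter~4]{GI89}. Teo and
Sethuraman~\cite{TS98} and Cheng and Lin~\cite{CL11} developed the theory of
medians further. The step from a majority operation to a pairwise criterion
(Lemma~\ref{lem:pairwise}) is the argument of Baker and Pixley~\cite{BP75},
familiar from constraint satisfaction~\cite{JCC98}. For \SM, a pairwise
criterion for a set of pairs to lie in a stable matching is due to Gusfield and
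Irving~\cite[Chapter~3]{GI89}. Fleiner, Frank, and Kir\'aly~\cite{FFK24} give a
related description by antichains. Whether a given set of pairs lies in a
stable matching can be tested in quadratic time, as shown by
Knuth~\cite{Knu76} for \SM and by Fleiner, Irving, and Manlove~\cite{FIM07} for
\SR. Lemma~\ref{lem:test} is a direct proof of this fact. Cseh and
Manlove~\cite{CM16} studied the problem of keeping as many prescribed pairs as
possible and proved it \textsf{NP}-hard for \SR.

Finally, links between \SR and \VC have long been known.
Gusfield~\cite{Gus88} represents stable matchings as the maximal independent
sets of a graph on the rotations. Feder~\cite{Fed92} uses \VC both to prove
hardness of the egalitarian problem and to approximate it. In contrast, the
vertices of our graph are the pairs of~$M_1$ themselves, so distance is
measured by cardinality and no weights are needed.

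\subsection{Our contributions}

Our contribution is an exact reduction from \ISR without ties to unweighted
\VC on at most $n$~vertices, together with an elementary proof of its
correctness. It yields the theorem of Bredereck et al.\ in full generality,
including incomplete lists and new profiles with no stable matching, and with a
better running time. Table~\ref{tab:compare} compares the two proofs. Since the
reduction is exact, faster \VC algorithms and a factor-two approximation carry
over at once.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Bredereck et al.~\cite{BCKLN} & This paper\\
\midrule
Irving's algorithm & tables of both phases analyzed & called as a subroutine\\
Other results assumed & rotation poset: structure, construction & none\\
Distance measured by & rotation weights & number of dropped pairs\\
Target problem & \textsc{Weighted Conflict-Free} & \VC\\
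 & \textsc{Closed Subset} & \\
Running time & $O(2^kn^4)$ & $O(n^4+2^{k/2}n^2)$\\
\bottomrule
\end{tabular}
\caption{The two proofs of fixed-parameter tractability with respect to~$k$.}
\label{tab:compare}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the one result we assume.
Section~\ref{sec:algo} contains the proof, and Section~\ref{sec:conclusion}
closes with two questions.

\section{Definitions and notations}\label{sec:prelim}

\paragraph{Preference lists and profiles.}
A \emph{profile}~$\cP$ on a set of $2n$~agents consists of an
\emph{acceptability graph} on the agents and, for each agent~$u$, a strict
linear order~$\succ_u$ on the neighbors of~$u$. Thus there are no ties, but
lists may be incomplete or empty. (List entries that are not reciprocated play
no role and are discarded.) We append the symbol~$\bot$, for being unmatched,
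to the end of every list. We write $x\succeq_u y$ if $x\succ_u y$ or $x=y$.

\paragraph{Blocking pairs and stable matchings.}
A \emph{matching} is a set~$M$ of disjoint edges of the acceptability graph.
The partner of~$u$ is~$M(u)$, with $M(u)=\bot$ if $u$ is unmatched. Agent~$u$
\emph{prefers} $M$ to~$N$ if $M(u)\succ_u N(u)$. An edge~$\{u,v\}$
\emph{blocks}~$M$ if $v\succ_u M(u)$ and $u\succ_v M(v)$, and $M$ is
\emph{stable} if no edge blocks it.

\begin{definition}[Extendable sets]
A set~$F$ of pairs is \emph{extendable} for~$\cP$ if $F\subseteq M$ for some
stable matching~$M$ of~$\cP$.
\end{definition}

\paragraph{Vertex covers.}
A \emph{vertex cover} of a graph~$H$ is a set of vertices meeting every edge,
that is, the complement of an independent set. The smallest size of a vertex
cover is denoted by~$\tau(H)$.

\medskip
The proof of the main theorem assumes only the following result.

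\begin{proposition}[{Irving~\cite{Irv85}; for incomplete lists
see~\cite[Section~4.5]{GI89}}]\label{prop:irving}
Given a profile on $2n$~agents, one can in $O(n^2)$ time either find a stable
matching or correctly report that there is none.
\end{proposition}

\section{An algorithm for Incremental Stable Roommates}\label{sec:algo}

We prove the following form of~\cite[Theorem~1]{BCKLN}.

\begin{theorem}\label{thm:main}
\ISR without ties can be solved in $O(n^4+2^{k/2}n^2)$ time, and hence in
$O(2^kn^4)$ time.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item A set of pairs is extendable if all its subsets of size at most two are
(Section~\ref{sec:pairwise}).
\item One call to Proposition~\ref{prop:irving} decides whether a given set is
extendable (Section~\ref{sec:test}).
\item The old pairs to be dropped therefore form a vertex cover of a graph that
we can compute (Section~\ref{sec:reduction}).
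\end{enumerate}

\subsection{Medians and extendable sets}\label{sec:pairwise}

We begin by comparing two stable matchings.

\begin{lemma}\label{lem:two}
Let $M$ and~$N$ be stable matchings of the same profile.
\begin{enumerate}[(i)]
\item $M$ and~$N$ match the same agents.
\item In every pair of $M\setminus N$, one agent prefers $M$ to~$N$ and the
other prefers $N$ to~$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the set of agents who prefer $M$ to~$N$, and $B$ the set of those
who prefer $N$ to~$M$. As there are no ties, $A\cup B$ consists of exactly the
agents~$u$ with $M(u)\ne N(u)$. If $u\in A$, then $v=M(u)$ is not~$\bot$ and
lies in $A\cup B$. It cannot lie in~$A$, for then $\{u,v\}$ would block~$N$. So
$M$ maps $A$ injectively into~$B$. By symmetry, $N$ maps $B$ injectively
into~$A$. Hence $|A|=|B|$, and each of $M$ and~$N$ matches $A$ perfectly
with~$B$. Both statements follow, since $M$ and~$N$ agree outside $A\cup B$.
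\end{proof}

Three stable matchings can now be combined into one.

\begin{lemma}\label{lem:median}
For any stable matchings $N_1,N_2,N_3$ of a profile, there is a stable matching
that contains every pair lying in at least two of them.
\end{lemma}

\begin{proof}
For each agent~$u$, sort $N_1(u),N_2(u),N_3(u)$ by $u$'s preference, keeping
repetitions, and let $\mu(u)$ be the middle entry. Suppose that
$\mu(u)=v\neq\bot$, and number the matchings so that
\[
N_1(u)\succeq_u N_2(u)=v\succeq_u N_3(u).
\]
For $i\in\{1,3\}$, either $\{u,v\}\in N_i$, or Lemma~\ref{lem:two}(ii) shows
that $u$ and~$v$ rank $N_i$ and~$N_2$ in opposite ways. Thus
\[
N_3(v)\succeq_v N_2(v)=u\succeq_v N_1(v),
\]
and $\mu(v)=u$. So $\mu$ is a matching. It contains every pair that lies in two
of the~$N_i$, because an entry that occurs twice is the middle entry.

Suppose that $\{u,v\}$ blocks~$\mu$. Then $v\succ_u N_i(u)$ for at least two of
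the three indices~$i$, and $u\succ_v N_i(v)$ for at least two of them. Some
index~$i$ satisfies both, so $\{u,v\}$ blocks~$N_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pairwise}
A set of pairs is extendable if and only if all its subsets of size at most two
are extendable.
\end{lemma}

\begin{proof}
Subsets of extendable sets are extendable, so it suffices to show that an
inclusion-minimal non-extendable set~$F$ has at most two elements. Suppose that
$F$ contains distinct pairs $e_1,e_2,e_3$. By minimality, there are stable
matchings $N_i\supseteq F\setminus\{e_i\}$ for $i=1,2,3$. Each pair of~$F$ lies
in at least two of them, so $F$ is extendable by Lemma~\ref{lem:median}, a
contradiction.
\end{proof}

\subsection{Testing extendability}\label{sec:test}

\begin{lemma}\label{lem:test}
Given a profile~$\cP$ and a matching~$F$, one can in $O(n^2)$ time either find
a stable matching containing~$F$ or correctly report that there is none.
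\end{lemma}

\begin{proof}
Obtain $\cP^F$ from~$\cP$ by deleting every edge $\{u,w\}$ such that $u$ is
matched by~$F$ and $F(u)\succ_u w$. Apply Proposition~\ref{prop:irving}
to~$\cP^F$. If it returns a matching that contains~$F$, output this matching.
Otherwise, report that $F$ is not extendable. This takes $O(n^2)$ time.

A deleted edge can neither belong to nor block a matching that contains~$F$.
Hence a matching containing~$F$ is stable for~$\cP$ if and only if it is stable
for~$\cP^F$. In particular, any matching we output is correct.

Conversely, suppose that $\cP$ has a stable matching $M\supseteq F$. Then $M$
is stable for~$\cP^F$, so Proposition~\ref{prop:irving} returns some stable
matching~$N$ of~$\cP^F$. Suppose that a pair of~$F$ is missing from~$N$. By
Lemma~\ref{lem:two}, applied to $M$ and~$N$ in~$\cP^F$, this pair contains an
agent~$u$ with $F(u)\succ_u N(u)\neq\bot$. But then the edge $\{u,N(u)\}$ was
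deleted, a contradiction. So $F\subseteq N$, and we output~$N$.
\end{proof}

\subsection{Reduction to \VC}\label{sec:reduction}

Fix an instance $(\cP_1,\cP_2,M_1,k)$. From now on, ``stable'' and
``extendable'' refer to~$\cP_2$. The old profile is not needed, and the pairs
of~$M_1$ need not even be acceptable in~$\cP_2$.

\begin{construction}\label{cons:graph}
Assume that a stable matching exists. Let $s$ be its size, which by
Lemma~\ref{lem:two}(i) is the size of every stable matching.
\begin{enumerate}[(i)]
\item Let $K$ be the set of pairs $e\in M_1$ for which $\{e\}$ is extendable.
\item Let $H$ be the graph with vertex set~$K$ in which $e$ and~$f$ are
adjacent if $\{e,f\}$ is not extendable.
\item Let $d=|M_1|+s-2|K|$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:formula}
We have $d\ge0$, and the minimum of $\dist(M_1,M)$ over all stable
matchings~$M$ equals $d+2\tau(H)$.
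\end{lemma}

\begin{proof}
The pairs in~$K$ are disjoint, and by Lemma~\ref{lem:two}(i) their agents are
among the $2s$~agents matched by every stable matching. So $|K|\le s$. Since
also $|K|\le|M_1|$, we get $d\ge0$.

Every stable matching~$M$ satisfies $M_1\cap M=K\cap M$, and therefore
\begin{equation}\label{eq:dist}
\dist(M_1,M)=|M_1|+s-2|K\cap M|=d+2\,|K\setminus M|.
\end{equation}
The set $K\cap M$ is independent in~$H$, so $|K\setminus M|\ge\tau(H)$.
Conversely, let $C$ be any vertex cover of~$H$. Every subset of $K\setminus C$
of size at most two is extendable, so by Lemma~\ref{lem:pairwise} some stable
matching~$M$ contains $K\setminus C$. For this matching
$|K\setminus M|\le|C|$. Taking $|C|=\tau(H)$ completes the proof.
\end{proof}

\begin{example}\normalfont
Take agents $a_i,b_i$ for $i\in\mathbb{Z}_3$, with new preferences
\[
a_i\colon\ b_i\succ b_{i+1}\succ b_{i+2},\qquad\qquad
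b_i\colon\ a_{i+1}\succ a_{i+2}\succ a_i .
\]
The stable matchings are $N_t=\{\{a_i,b_{i+t}\}\mid i\in\mathbb{Z}_3\}$ for
$t=0,1,2$. The old matching $M_1=\{\{a_0,b_0\},\{a_1,b_2\},\{a_2,b_1\}\}$ is
blocked by $\{a_2,b_0\}$ and shares one pair with each~$N_t$. Thus $K=M_1$,
$d=0$, and $H$ is a triangle. The minimum distance is $2\tau(H)=4$.
\end{example}

It remains to put the steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:irving} to~$\cP_2$, and reject if there is no
stable matching. Otherwise carry out Construction~\ref{cons:graph}: discard the
pairs of~$M_1$ that are not acceptable in~$\cP_2$, and apply
Lemma~\ref{lem:test} to every set of one or two remaining pairs. Since
$|M_1|\le n$, this takes $O(n^4)$ time.

Let $b=\lfloor(k-d)/2\rfloor$. By Lemma~\ref{lem:formula}, we have $b\le k/2$,
and the answer is yes if and only if $\tau(H)\le b$. We decide this by the
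usual branching. If $b<0$, reject. Otherwise, if $H$ has no edge, accept.
Otherwise, pick an edge and, for each of its two endpoints, delete that
endpoint and recurse with budget~$b-1$. The search tree has $O(2^{k/2})$ nodes,
and each takes $O(n^2)$ time.
\end{proof}

Given a vertex cover~$C$ of~$H$, Lemma~\ref{lem:test} applied to
$K\setminus C$ produces a stable matching. By~\eqref{eq:dist}, its distance
from~$M_1$ is at most $d+2|C|$. So the algorithm can also output~$M_2$, and
other \VC algorithms can replace the branching.

\begin{corollary}
\ISR without ties can be solved in $O(n^4+1.129^k)$ time. Moreover, if $\cP_2$
has a stable matching, then one whose distance from~$M_1$ is at most twice the
minimum can be found in $O(n^4)$ time.
\end{corollary}

\begin{proof}
Chen, Kanj, and Xia~\cite{CKX10} decide in $O(1.2738^b+bn)$ time whether a
graph with at most $n$~vertices has a vertex cover of size at most~$b$. We may
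assume $b\le n$, and we have $b\le k/2$ and $\sqrt{1.2738}<1.129$. For the
second statement, let $C$ consist of the endpoints of a maximal matching
of~$H$. This is a vertex cover with $|C|\le2\tau(H)$, and $d\ge0$ gives
$d+2|C|\le2(d+2\tau(H))$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Without ties, the only obstacles to keeping a set of old pairs are single pairs
and conflicts between two pairs. This alone explains why \ISR is
fixed-parameter tractable with respect to~$k$. The absence of ties enters
through Lemma~\ref{lem:two} and Proposition~\ref{prop:irving}, and with ties
the problem is \textsf{W[1]}-hard~\cite{BCKLN}. Two questions seem natural.
Can the graph~$H$ be computed in $O(n^3)$ time by sharing work between the
tests? And does the same reduction extend to strong stability, or to agents
who may have several partners?

\end{document}
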